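\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\begin{document}

\title{{\bf \Large Violations of the horizon velocity bound:} \\
{\Large black hole rotation versus the energy conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Black holes (BHs) surrounded by matter or fields can violate the Kerr bound. It has been conjectured that their horizon linear velocity, $v_H$, nevertheless stays at or below the speed of light. We show that the standard energy conditions do not enforce this limit. We construct smooth, stationary, axisymmetric, asymptotically flat BHs in four dimensions which obey the null, weak, strong and dominant energy conditions and have $v_H>1$. They are exactly Kerr-Newman outside a bounded region, and their asymptotic charges are as close as desired to those of extremal Kerr. Their horizon spin $j_H=|J_H|/M_H^2$ can approach any value above unity, while $v_H^2$ approaches any value between $1$ and $(3+\sqrt{9-5/j_H^2})/5$. Thus $v_H$ comes arbitrarily close to $\sqrt{6/5}$. If only the weak and strong conditions are required, it comes arbitrarily close to $\sqrt2$, and under the strong condition alone it is unbounded. The construction is analytical throughout and gives both extremal and non-extremal horizons.
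\end{abstract}

\section{Introduction}
The limit on the spin of a Kerr black hole (BH) can be stated in two ways. One compares the angular momentum $J$ with the mass $M$. The other uses the angular velocity $\Omega_H$ of the horizon and the length $2\pi R$ of its longest rotation orbit. In geometric units,
\begin{equation}
j\equiv\frac{|J|}{M^2}\leqslant 1\ ,\qquad v_H\equiv R\,|\Omega_H|\leqslant 1\ ,
\label{bounds}
\end{equation}
and both inequalities are saturated at extremality.

Outside vacuum, the two statements have fared differently. The first fails for Kerr BHs with scalar hair~\cite{HR14}, and so does its horizon version, $j_H\equiv|J_H|/M_H^2\leqslant1$~\cite{HR15}. Herdeiro and Radu~\cite{HR15} conjectured that the second holds for every four dimensional, stationary, axisymmetric, asymptotically flat BH with physically acceptable matter. They suggested that it might be proved like the area--angular momentum inequality~\cite{JRD}, whose hypothesis on the matter is the dominant energy condition. Delgado, Herdeiro and Radu~\cite{DHR16} then found that Kerr-Newman and Kerr-Sen BHs can have $j_H>1$, but always have $v_H\leqslant1$. Later numerical surveys of hairy BHs also supported the conjecture~\cite{DHR18,DHR19,DHR20}. We know of no proof, and of no earlier counterexample obeying the energy conditions.

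One is thus led to ask: ``do the energy conditions keep a horizon from rotating faster than light?'' In this letter we prove that they do not. Write SEC, WEC and DEC for the strong, weak and dominant energy conditions; each implies the null one.

\medskip
\noindent{\bf Main result.} {\it Let $v>1$ and $-1<q_*<1$. There is a sequence of stationary, axisymmetric, asymptotically flat BHs, smooth on and outside an event horizon of spherical topology and exactly Kerr-Newman outside a bounded region, along which the asymptotic charge to mass ratio tends to zero and
\begin{equation}
v_H\to v\ ,\qquad j\to1\ ,\qquad \frac{M_H}{M}\to q_*\ ,\qquad \frac{J_H}{J}\to q_*\ ,\qquad j_H\to\frac1{|q_*|}\in(1,\infty]\ .
\label{limits}
\end{equation}
The horizons can be chosen all extremal or all non-extremal. On and outside the horizon, the total energy-momentum tensor obeys:
\begin{description}
\item[i)] the SEC, whatever the value of $v$;
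\item[ii)] the SEC and the WEC, if $v^2<1+\sqrt{1-q_*^2}$;
\item[iii)] the SEC, the WEC and the DEC, if $v^2<\frac15\big(3+\sqrt{9-5q_*^2}\big)$.
\end{description}}

\noindent The range in iii) is non-empty for every $q_*$. So a violation of the horizon Kerr bound of any size can be accompanied by a violation of the velocity bound, with all the energy conditions intact.

The mechanism is that, for a BH with a long throat, the two factors in $v_H$ are determined in different places. The angular velocity is set at the mouth of the throat, and the radius at the bottom. We keep the mouth close to that of extremal Kerr and slowly widen the equator on the way down, at nearly constant area. The idea of a slow, area preserving deformation is taken from the collar construction of Mantoulidis and Schoen~\cite{MS}. Their work concerns time symmetric initial data, where only the scalar curvature has to be controlled. For a stationary rotating spacetime we must control the whole Einstein tensor, and Section~\ref{sec_quantities} gives a criterion for doing so. The pieces of the spacetime are given in Section~\ref{sec_pieces} and joined in Section~\ref{sec_glued}. Section~\ref{sec_remarks} discusses the scope of the result.

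\section{Horizon quantities and energy conditions}
\label{sec_quantities}
All our metrics have the form
\begin{equation}
ds^2=-N^2dt^2+g_{rr}dr^2+g_{xx}dx^2+g_{\phi\phi}(d\phi-\omega\,dt)^2\ ,
\label{general}
\end{equation}
where $x=\cos\theta$, $\phi$ has period $2\pi$, and the coefficients depend on $r$ and $x$. On the horizon, $\Omega_H=\omega$ and $R^2=\max g_{\phi\phi}$. The Komar integrals over a horizon section are
\begin{equation}
J_H=-\frac1{16\pi}\oint\frac{g_{\phi\phi}\,\partial_r\omega}{N\sqrt{g_{rr}}}\,dA\ ,\qquad
M_H=\frac{\kappa A_H}{4\pi}+2\Omega_HJ_H\ ,
\label{komar}
\end{equation}
where $\kappa$ is the surface gravity and $A_H$ the area. The second equation is the Smarr relation for the horizon~\cite{BCH}.

We impose the energy conditions on $G_{ab}=8\pi T_{ab}$. We use orthonormal frames in which $e_0,e_3$ span the Killing directions, $e_1\propto\partial_r$ and $e_2\propto\partial_x$. Because of the isometry $(t,\phi)\to(-t,-\phi)$, the only possible off-diagonal components are $G_{03}$ and $G_{12}$.

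Suppose first that
\begin{equation}
G_{ab}={\rm diag}(\rho,-\rho,P_2,P_3)\ .
\label{diag}
\end{equation}
Fix one of the three cases of the main result. We call the triple $(\rho,P_2,P_3)$ \textit{admissible} if the following linear forms are strictly positive:
\begin{equation}
\begin{array}{ll}
\text{case i):} & \rho+P_2\ ,\quad \rho+P_3\ ,\quad P_2+P_3\ ;\\
\text{case ii):} & \text{those of i), and }\ \rho\ ;\\
\text{case iii):} & \text{those of ii), and }\ \rho-P_2\ ,\quad\rho-P_3\ .
\end{array}
\label{forms}
\end{equation}
The tensor~\eqref{diag} obeys the energy conditions of that case exactly when these forms are non-negative.

Even for an admissible triple, \eqref{diag} saturates the null energy condition along $e_0\pm e_1$, so an arbitrarily small perturbation may violate it. The following criterion identifies a class of harmless perturbations.

\medskip
\noindent{\it For any compact set $\mathcal K$ of admissible triples there is a $\delta>0$ such that $G_{ab}$ obeys the energy conditions wherever
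\begin{description}
\item[(A)] its diagonal entries are within $\delta$ of those of~\eqref{diag}, for some triple in $\mathcal K$; and
\item[(B)] $G_{03}^2+G_{12}^2\leqslant\delta\,(G_{00}+G_{11})$.
\end{description}}

\noindent To prove it, recall that for any covector $s$ the scalar field tensor $T[s]=s\otimes s-\frac12 s^as_a\,g$ obeys all the energy conditions. Take
\begin{equation}
s_1=\frac{G_{03}}{\sqrt\delta}\,e^0+\sqrt\delta\,e^3\ ,\qquad
s_2=\frac{G_{12}}{\sqrt\delta}\,e^1+\sqrt\delta\,e^2\ ,\qquad
s_3=\Big(G_{00}+G_{11}-\frac{G_{03}^2+G_{12}^2}{\delta}\Big)^{1/2}e^0\ .
\end{equation}
By (B), $s_3$ is real. By (A), $G_{00}+G_{11}\leqslant2\delta$, so no component of any $s_i$ exceeds $\sqrt{2\delta}$ in modulus. The remainder $G-\sum_iT[s_i]$ is diagonal, and its $00$ and $11$ entries add up to zero. It therefore has the form~\eqref{diag}, with a triple within $O(\delta)$ of $\mathcal K$. For small $\delta$ this triple is admissible. The energy conditions are preserved under addition, and the criterion follows.

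\section{Explicit spacetimes: the exterior and the throats}
\label{sec_pieces}
From now on, $\chi(s)$ is a fixed smooth non-increasing function, equal to $1$ for $s\leqslant1/2$ and to $0$ for $s\geqslant1$.

\subsection{The exterior}
Take a small $\eta>0$ and set
\begin{equation}
a=\sqrt{\frac{1-\eta}2}\ ,\qquad r_0=\sqrt{\frac{1+\eta}2}\ ,\qquad y\equiv r-r_0\ ,\qquad y_0\equiv\frac1{10}\ .
\end{equation}
The unit of length is thus fixed by $r_0^2+a^2=1$. For $y>0$, consider the G\"urses-G\"ursey metric~\cite{GG}
\begin{equation}
ds^2=-\frac\Delta\Sigma\left[dt-a(1-x^2)d\phi\right]^2+\Sigma\left(\frac{dr^2}\Delta+\frac{dx^2}{1-x^2}\right)+\frac{1-x^2}\Sigma\left[(r^2+a^2)d\phi-a\,dt\right]^2\ ,
\label{ext}
\end{equation}
where $\Sigma=r^2+a^2x^2$ and we define $\Delta(r)$ by
\begin{equation}
\Delta_{rr}=2-\eta\,\chi\!\left(\frac y{2y_0}\right)\ ,\qquad\Delta(r_0)=\Delta_r(r_0)=0\ .
\end{equation}
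Since $0<\Delta\leqslant y^2$, the slices of constant $t$ are spacelike. In the frame displayed by~\eqref{ext}, and for any $\Delta(r)$, the Einstein tensor has the form~\eqref{diag} (see $e.g.$~\cite{MH}), with
\begin{equation}
\rho=\frac E{\Sigma^2}\ ,\qquad P_2=P_3=\frac E{\Sigma^2}-\frac{2-\Delta_{rr}}{2\Sigma}\ ,\qquad E\equiv r^2-a^2-r\Delta_r+\Delta\ .
\end{equation}
Here $E(r_0)=\eta$ and $E_r=r(2-\Delta_{rr})\geqslant0$, while $\Sigma<2$ for $y\leqslant2y_0$. Hence $0<P_2=P_3\leqslant\rho$, and all the energy conditions hold. For $0\leqslant y\leqslant y_0$ the last inequality is strict, so the triple is admissible in all three cases.

For $y\geqslant2y_0$ we have $\Delta=r^2-2Mr+a^2+Q^2$. This is the Kerr-Newman metric, with
\begin{equation}
M=r_0+O(\eta)\ ,\qquad J=Ma\ ,\qquad Q^2=E=O(\eta)\ .
\label{adm}
\end{equation}

We shall also use that $e_0\pm e_1$ point along null geodesics with affine parameter $r$. Indeed, in ingoing or outgoing Kerr coordinates these directions are $\partial_r$, with $g_{rr}=0$ and all the $g_{r\mu}$ independent of $r$.

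\subsection{Throats}
\label{sec_throats}
By a \textit{throat} we mean a metric of the usual near-horizon form~\cite{BH,KL},
\begin{equation}
ds^2=\Gamma(x)\left(-Fdt^2+\frac{dy^2}F\right)+\frac{dx^2}{X(x)}+X(x)\,(d\varphi+2\tau y\,dt)^2\ ,\qquad X\equiv\frac Y\Gamma\ ,\qquad F=c\,y^2\ ,
\label{throat}
\end{equation}
with constants $\tau$ and $c>0$. The functions $\Gamma$ and $Y$ are smooth on $[-1,1]$, positive in its interior, and obey
\begin{equation}
\Gamma(\pm1)=1\ ,\qquad Y(\pm1)=0\ ,\qquad Y'(\pm1)=\mp2\ ,
\label{poles}
\end{equation}
where a prime denotes $d/dx$. The sections of constant $t$ and $y$ are then smooth spheres of area $4\pi$. Their area element, $dx\,d\varphi$, is the same for all throats.

For $\tau=0$ the metric is a warped product. The fibration of $\varphi$ adds the Kaluza-Klein terms of a constant electric field, which are proportional to $\beta^2\equiv\tau^2X/\Gamma^2$. In the frame displayed by~\eqref{throat} the Ricci tensor is diagonal and, with $w\equiv\sqrt\Gamma$,
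\begin{equation}
-R_{00}=R_{11}=-\frac{2c+(X\Gamma')'}{2\Gamma}+2\beta^2\ ,\quad
R_{22}=-\frac{X''}2-\frac{2Xw''+X'w'}w\ ,\quad
R_{33}=-\frac{X''}2-\frac{X'w'}w-2\beta^2\ .
\end{equation}
So the Einstein tensor again has the form~\eqref{diag}, now with
\begin{equation}
P_2=\frac c\Gamma+\frac{Y'\Gamma'}{2\Gamma^2}-\frac{Y(\Gamma'^2+4\tau^2)}{4\Gamma^3}\ ,\qquad
\rho-P_2=-\frac{Y''+2c}{2\Gamma}\ ,\qquad
P_3-P_2=\frac{Y(2\Gamma\Gamma''-\Gamma'^2-4\tau^2)}{2\Gamma^3}\ .
\label{stress}
\end{equation}
These formulas remain valid for a general $F(y)$ if $c$ is read as $F_{yy}/2$. A throat is called admissible if its triple is admissible for all $x$. Its squared radius and, by~\eqref{komar}, its angular momentum are
\begin{equation}
\mathcal R^2=\max X\ ,\qquad \mathcal J=\frac\tau4\int_{-1}^1\frac X\Gamma\,dx\ .
\label{RJ}
\end{equation}

The exterior~\eqref{ext} ends in such a throat. With $\varphi\equiv\phi-at$, its two square brackets become
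\begin{equation}
(r_0^2+a^2x^2)dt-a(1-x^2)d\varphi\qquad\text{and}\qquad(r^2+a^2)d\varphi+a(2r_0+y)\,y\,dt\ .
\end{equation}
Now make the substitution
\begin{equation}
y=y_*\bar y\ ,\qquad t=\bar t/y_*\ ,\qquad \tfrac12\leqslant\bar y\leqslant2\ ,
\label{scaling}
\end{equation}
which leaves every throat invariant. The metric~\eqref{ext} and its frame then depend smoothly on $y_*$ down to $y_*=0$, where they become those of the admissible throat
\begin{equation}
\Gamma=r_0^2+a^2x^2\ ,\qquad Y=1-x^2\ ,\qquad\tau=ar_0\ ,\qquad c=1-\frac\eta2\ .
\label{mouth}
\end{equation}

\subsection{Widening the equator}
\label{sec_path}
We now show that, \textit{in each case of the main result and for all small $\eta$, there is a smooth path of admissible throats, labelled by $\lambda\in[0,1]$, which starts at~\eqref{mouth} and ends at a throat with}
\begin{equation}
\mathcal R^2=2v^2+O(\eta)\ ,\qquad\mathcal J=\frac{q_*}2+O(\eta)\ .
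\label{target}
\end{equation}

Case i) is quickly settled. As the end point take $\Gamma=1$, $Y=(1-x^2)[1+(2v^2-1)(1-x^2)]$ and $\tau=2q_*/\int_{-1}^1Y\,dx$. Join $(\Gamma,Y,\tau)$ to their values in~\eqref{mouth} by linear interpolation, which preserves~\eqref{poles}. By~\eqref{stress}, $\rho$ does not depend on $c$, while both pressures contain the term $c/\Gamma$. So increasing $c$ preserves admissibility, and a large enough $c$ makes the whole segment admissible. We first raise $c$ and then follow the segment, slowing to a stop at the corner so that the path is smooth.

\subsubsection{Throats with an equatorial sheet}
For cases ii) and iii), put $u\equiv1-|x|$ and consider, for a complex number $\zeta=m+i\tau$,
\begin{equation}
\Gamma=|1-\zeta u|^2\ ,\qquad Y=2u-bu^2\ ,\qquad b\equiv2m+\eta\ ,\qquad c=b-\frac\eta2\ .
\label{family}
\end{equation}
For $\eta=0$, each hemisphere is a piece of a local vacuum near-horizon geometry~\cite{KL}. The two pieces are joined by reflection, as in the construction of relativistic disks~\cite{BL}. For $x\neq0$, expanding the polynomials gives
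\begin{equation}
\Gamma'^2+4\tau^2=4|\zeta|^2\Gamma=2\Gamma\Gamma''\ ,\qquad\tfrac12Y'\Gamma'-|\zeta|^2Y=\eta-b\,\Gamma\ ,\qquad Y''=-2b\ ,
\end{equation}
so that~\eqref{stress} reduces to
\begin{equation}
\rho=\frac\eta{\Gamma^2}\ ,\qquad P_2=P_3=\frac\eta{\Gamma^2}-\frac\eta{2\Gamma}\ .
\label{bulk}
\end{equation}
This triple is admissible whenever $\eta>0$ and $0<\Gamma<2$.

We move $\zeta$ along the path
\begin{equation}
\zeta=1-\frac1z+\left(a^2+iar_0-\frac{1+i}2\right)\ ,\qquad z\equiv\nu+i\xi=(1-\lambda)(1+i)+\lambda(v^2+iq_*)\ .
\label{path}
\end{equation}
The term in large parentheses is smooth in $\eta$ and vanishes at $\eta=0$. It ensures that $\lambda=0$ gives exactly~\eqref{mouth}. Along the path, $\nu\geqslant1\geqslant|\xi|$ and $|z|>1$. For $\eta=0$ we therefore have
\begin{equation}
m=1-\frac\nu{|z|^2}\in(0,1)\ ,\qquad\tau=\frac\xi{|z|^2}\ ,\qquad(1-m)^2\leqslant\Gamma\leqslant1\ .
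\label{etazero}
\end{equation}
The upper bound holds because $\Gamma$ is convex in $u$, with end values $1$ and $|z|^{-2}$. By compactness, $0<\Gamma<2$, $0<b<2$ and $c>0$ hold on the whole path when $\eta$ is small.

At the equator, the functions~\eqref{family} have a kink:
\begin{equation}
\Gamma=\Gamma_0+\Gamma_1|x|+|\zeta|^2x^2\ ,\qquad Y=Y_0-Y_1|x|-bx^2\ ,
\label{kink}
\end{equation}
where $\Gamma_0=|1-\zeta|^2$, $\Gamma_1=2(m-|\zeta|^2)$, $Y_0=2-b$ and $Y_1=2(1-b)$. By~\eqref{stress}, the kink describes a sheet of matter, whose triple is $(\sigma,0,\Pi)$ times the distribution $|x|''$, with
\begin{equation}
\sigma=\frac{Y_1}{2\Gamma_0}\ ,\qquad\Pi=\frac{Y_0\Gamma_1}{\Gamma_0^2}\ .
\end{equation}
For $\eta=0$ one has $\Gamma_0=|z|^{-2}$, $\Gamma_1=2(\nu-1)|z|^{-2}$, $Y_0=2\nu|z|^{-2}$ and $Y_1=4\nu|z|^{-2}-2$. Thus
\begin{equation}
\Pi=4\nu(\nu-1)\ ,\qquad\sigma=2\nu-\nu^2-\xi^2\ ,\qquad\sigma-\Pi=6\nu-5\nu^2-\xi^2\ .
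\label{sheet}
\end{equation}
At $\lambda=1$, where $\nu=v^2>1$ and $\xi=q_*$, the inequalities in ii) and iii) are precisely $\sigma>0$ and $\sigma-\Pi>0$.

We need this positivity uniformly along the path. Let $L$ be any of the forms~\eqref{forms} required in the case at hand. Then $L(\sigma,0,\Pi)$ is one of $\sigma$, $\Pi$, $\sigma+\Pi$ or, in case iii), $\sigma-\Pi$. For $\eta=0$ we have $\Pi\geqslant4\lambda(v^2-1)$, while $\sigma$ and $\sigma-\Pi$ are concave in $\lambda$ and vanish at $\lambda=0$. Hence $L(\sigma,0,\Pi)/\lambda$ has a positive lower bound. Moreover, $\Gamma_1=Y_1=0$ at $\lambda=0$ for every $\eta$, so this quotient is continuous in $(\lambda,\eta)$ up to $\lambda=0$. It follows that there is a $k>0$ such that, for all small $\eta$,
\begin{equation}
L(\sigma,0,\Pi)\geqslant k\lambda\ ,\qquad|\Gamma_1|+|Y_1|=O(\lambda)\ .
\label{uniform}
\end{equation}

To evaluate~\eqref{RJ}, note that for $\eta=0$
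\begin{equation}
X=2\,{\rm Re}\,\frac u{1-\zeta u}\ ,\qquad\frac{\tau X}\Gamma=\frac d{du}\,{\rm Im}\,\frac u{1-\zeta u}\ ,\qquad\frac{dX}{du}=\frac{2[(1-mu)^2-\tau^2u^2]}{\Gamma^2}\geqslant0\ .
\end{equation}
The sign follows from $1-m\geqslant|\tau|$, see~\eqref{etazero}. Since $u/(1-\zeta u)=z$ at the equator, we obtain $\mathcal R^2=2\nu$ and $\mathcal J=\xi/2$. Restoring $\eta$ changes these by $O(\eta)$, which gives~\eqref{target} at $\lambda=1$.

\subsubsection{Smoothing the sheet}
Fix $\eta>0$. In~\eqref{kink}, replace $|x|$ by
\begin{equation}
S(x)=1+h\ln\frac{\cosh(x/h)}{\cosh(1/h)}\ ,
\end{equation}
with $h>0$ small, and leave the $x^2$ terms alone. The throat at $\lambda=0$ is unaffected. We have $S(\pm1)=1$, $S'=\tanh(x/h)$ and
\begin{equation}
0\leqslant S-|x|\leqslant h\ln2\ ,\qquad|S'-{\rm sgn}\,x|\leqslant1-S'^2=hS''\ .
\end{equation}
For $x\neq0$, the functions $\Gamma$ and $Y$ therefore change by $O(\lambda h)$, their first derivatives by $O(\lambda hS'')$, and their second derivatives by $\Gamma_1S''$ and $-Y_1S''$. The second derivatives enter~\eqref{stress} linearly, with coefficients that depend only on $\Gamma$ and $Y$. The new value of each form $L$ is thus
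\begin{equation}
L=L_{\rm bulk}+O(h)+S''\Big[L(\sigma,0,\Pi)+O\big(\lambda(|x|+h)\big)\Big]\ ,
\label{smoothed}
\end{equation}
uniformly in $x$ and $\lambda$. Here $L_{\rm bulk}$ is the value on~\eqref{bulk}, which has a positive lower bound independent of $h$.

By~\eqref{uniform}, there is an $x_0>0$, independent of $h$ and $\lambda$, such that the square bracket is non-negative when $|x|\leqslant x_0$ and $h\leqslant x_0$. For $|x|\geqslant x_0$, $S''$ tends uniformly to zero with $h$. So, for small $h$, each $L$ has a positive lower bound along the whole path, and by continuity this includes $x=0$.

The new $Y$ is concave and vanishes at $x=\pm1$, so it is positive in between. Its slopes at the poles are $\mp2+O(h)$. We restore~\eqref{poles} by multiplying $Y$ and $c$ by $2/|Y'(1)|$, which merely multiplies the triple~\eqref{stress} by the same positive number. Taking $h\leqslant\eta$ preserves~\eqref{target}. This completes the construction of the path.

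\section{Glued spacetimes: BHs with $v_H>1$}
\label{sec_glued}
We now fix $\eta$ and the path, and introduce a last small parameter $\epsilon$. The constants in the estimates below may depend on $\eta$ and on the path, but not on $\epsilon$ or on the point.

\subsection{The metric}
Set
\begin{equation}
y_1=\epsilon^2\ ,\qquad y_2=\epsilon^2e^{-1/\epsilon}\ ,\qquad\mu=\epsilon^{3/2}\ ,
\end{equation}
and choose any $y_H\in[0,\epsilon y_2]$. In the coordinates $(t,y,x,\varphi)$, define an auxiliary metric $\hat g$ on four zones:
\begin{description}
\item[I)] for $y\geqslant2y_1$, it is the exterior metric $g_{\rm ext}$ of~\eqref{ext};
\item[II)] for $y_1\leqslant y\leqslant2y_1$, it is $g_{\rm ext}+\chi\big(y/(2y_1)\big)(g_0-g_{\rm ext})$, where $g_0$ is the throat~\eqref{mouth};
\item[III)] for $y_2\leqslant y\leqslant y_1$, it is~\eqref{throat}, with $\Gamma,Y,\tau,c$ taken from the path at $\lambda(y)=1-\chi\big(\epsilon\ln(y_1/y)\big)$;
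\item[IV)] for $y_H<y\leqslant y_2$, it is~\eqref{throat} with the data at $\lambda=1$, but with $F=c\,[\,y^2-y_H^2\,\chi(y/y_2)\,]$.
\end{description}
The pieces join smoothly and, for small $\epsilon$, give a Lorentzian metric of the form~\eqref{general}. As we shall see, $\hat g$ slightly violates the null energy condition. We repair this with a conformal factor, and take the physical metric to be
\begin{equation}
g=\Psi^{-2}\hat g\ ,\qquad\Psi(y)=1+\mu\int_y^\infty\frac{\chi(s/y_0)}{s+y_2}\,ds\ .
\label{physical}
\end{equation}
Then $\Psi_y=-\mu\chi/(y+y_2)$ and $\Psi_{yy}\geqslant\mu\chi/(y+y_2)^2$, where $\chi=\chi(y/y_0)$. Consequently
\begin{equation}
0\leqslant\Psi-1\leqslant\mu\ln\Big(1+\frac{y_0}{y_2}\Big)=O(\epsilon^{1/2})\ ,\qquad y|\Psi_y|+y^2\Psi_{yy}=O(\mu)\ ,\qquad\Psi_y^2\leqslant\mu\Psi_{yy}\ ,
\label{psi}
\end{equation}
and, in zones II and III,
\begin{equation}
y^2\Psi_{yy}\geqslant\frac\mu4\ .
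\label{convex}
\end{equation}

\subsection{Energy conditions}
For $y\geqslant y_0$ we have $g=g_{\rm ext}$, which obeys all the energy conditions. For $y_H<y\leqslant y_0$ we apply the criterion of Section~\ref{sec_quantities}. The set $\mathcal K$ consists of the triples of the path, together with those of~\eqref{ext} for $0\leqslant y\leqslant y_0$. It is compact and does not depend on $\epsilon$.

For a given tensor $G_{ab}$, the energy conditions involve only the conformal class of the metric. We may therefore use $\hat g$-orthonormal frames. In zone I we take the frame of~\eqref{ext}, and elsewhere the one with $e_0$ normal to the slices of constant $t$. Let $H_{ab}\equiv\hat\nabla_a\hat\nabla_by$, and let $|dy|$ be the $\hat g$-norm of $dy$. The Einstein tensors of the two metrics are related by
\begin{equation}
G=\hat G+\frac2\Psi\left(\Psi_{yy}\,dy\otimes dy+\Psi_yH\right)+\left(\frac{3\Psi_y^2|dy|^2}{\Psi^2}-\frac{2\hat\Box\Psi}\Psi\right)\hat g\ .
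\label{conformal}
\end{equation}
The last term contributes to neither side of (B).

\subsubsection{The diagonal components}
Near a point with $y=y_*$ in zones I--III, apply the substitution~\eqref{scaling}. In zone I, the rescaled metrics belong to the compact smooth family found in Section~\ref{sec_throats}. In zone II, the rescaled metric and its first two derivatives differ from those of $g_0$ by $O(y_1)=O(\epsilon^2)$. In zone III, they differ by $O(\epsilon)$ from those of the fixed throat with label $\lambda(y_*)$, because $y\lambda_y$ and $y^2\lambda_{yy}$ are $O(\epsilon)$. By~\eqref{poles}, these are estimates on smooth tensor fields over the whole sphere, so they are uniform up to the poles. In particular, since $H=y_*\hat\nabla\hat\nabla\bar y$, in these three zones
\begin{equation}
C^{-1}y\leqslant|dy|\leqslant Cy\ ,\qquad H_{ab}=O(y)\ ,
\label{hess1}
\end{equation}
for some constant $C$.

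In zone IV we have $0<F\leqslant cy^2$, $F_y=O(y)$ and $F_{yy}=2c+O(\epsilon^2)$. Here $|dy|^2=F/\Gamma$, and $H$ is half the Lie derivative of $\hat g$ along $(F/\Gamma)\partial_y$. Its only non-zero components are
\begin{equation}
-H_{00}=H_{11}=\frac{F_y}{2\Gamma}\ ,\qquad H_{03}=\frac{\tau\sqrt X}\Gamma\,|dy|\ ,\qquad H_{12}=-\frac{\Gamma'\sqrt X}{2\Gamma}\,|dy|\ .
\label{hess2}
\end{equation}

In every zone, then, $\hat G_{ab}$ is within $O(\epsilon)$ of a tensor~\eqref{diag} with triple in $\mathcal K$. By~\eqref{psi}, \eqref{conformal}, \eqref{hess1} and~\eqref{hess2}, $G_{ab}-\hat G_{ab}=O(\mu)$. So (A) holds for small $\epsilon$.

\subsubsection{The radial null directions}
In zones I and IV, $\hat G$ has exactly the form~\eqref{diag}. Also $H_{00}+H_{11}=0$: in zone IV by~\eqref{hess2}, and in zone I because $y$ is an affine parameter along $e_0\pm e_1$. In both zones $H_{03}$ and $H_{12}$ are $O(|dy|)$. Therefore
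\begin{equation}
G_{00}+G_{11}=\frac2\Psi\,\Psi_{yy}|dy|^2\ ,\qquad G_{03}^2+G_{12}^2=O\big(\Psi_y^2|dy|^2\big)=O\big(\mu\,\Psi_{yy}|dy|^2\big)\ ,
\end{equation}
by the last inequality in~\eqref{psi}. This gives (B) for small $\epsilon$, all the way to the horizon and to the edge of the region where $\Psi\neq1$.

In zones II and III, the comparison with a fixed throat gives
\begin{equation}
\hat G_{03}=O(\epsilon)\ ,\qquad\hat G_{12}=O(\epsilon)\ ,\qquad H_{00}+H_{11}=O(\epsilon y)\ .
\label{first}
\end{equation}
The construction works because the radial null component is smaller by one order:
\begin{equation}
\hat G_{00}+\hat G_{11}=O(\epsilon^2)\ .
\label{second}
\end{equation}
In zone II this is immediate, as the whole deviation from $g_0$ is $O(\epsilon^2)$. In zone III it follows from the fixed area element. There $F$ and $\tau$ depend only on $y$, so we can define coordinates by
\begin{equation}
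dt_+=dt+\frac{dy}F\ ,\qquad d\psi=d\varphi-\frac{2\tau y}F\,dy\ ,
\end{equation}
in which
\begin{equation}
\hat g=\Gamma\left(-Fdt_+^2+2\,dt_+dy\right)+\frac{dx^2}X+X\,(d\psi+2\tau y\,dt_+)^2\ .
\label{ingoing}
\end{equation}
The hypersurfaces of constant $t_+$ are null. Their affinely parameterized generator is $\ell=\hat\nabla t_+=(e_1-e_0)/\sqrt{\Gamma F}$, which equals $\Gamma^{-1}\partial_y$ in these coordinates. Their sections have the metric $dx^2/X+Xd\psi^2$. Hence the expansion vanishes identically, and the shear has eigenvalues $\pm(\partial_y\ln X)/(2\Gamma)$. The Raychaudhuri equation gives
\begin{equation}
\hat G_{00}+\hat G_{11}=\Gamma F\,\hat R_{ab}\ell^a\ell^b=-\frac c{2\Gamma}\,(y\lambda_y)^2(\partial_\lambda\ln X)^2\ .
\end{equation}
By~\eqref{poles}, $\partial_\lambda\ln X$ is bounded up to the poles, and~\eqref{second} follows.

Inserting~\eqref{psi}, \eqref{convex}, \eqref{hess1}, \eqref{first} and~\eqref{second} into~\eqref{conformal}, we find
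\begin{equation}
G_{00}+G_{11}\geqslant\frac\mu{2C^2\Psi}-O(\epsilon^2)-O(\epsilon\mu)\ ,\qquad G_{03}^2+G_{12}^2=O(\epsilon^2)\ .
\end{equation}
Since $\mu=\epsilon^{3/2}$, (B) holds for small $\epsilon$ in these zones too. Thus $g$ obeys the required energy conditions for all $y>y_H$.

\subsection{Horizon and asymptotic quantities}
The form~\eqref{ingoing} also holds in zone IV, and $\Psi$ is smooth for $y>-y_2$. So $g$ extends smoothly across $y=y_H$, where $F$ vanishes, and the energy conditions hold there by continuity. This hypersurface is null, and future directed causal curves can cross it only inwards. Outside it, $t$ is a time function, and from every point a null curve with increasing $y$ reaches the Kerr-Newman region. Hence $y=y_H$ is the event horizon.

In the asymptotically non-rotating coordinates $(t,\phi)$, the horizon is generated by the Killing vector $\partial_t+\Omega_H\partial_\phi$. With $\Psi_H\equiv\Psi(y_H)$ and the throat data taken at $\lambda=1$, we read off
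\begin{equation}
\Omega_H=a-2\tau y_H\ ,\qquad\kappa=c\,y_H\ ,\qquad A_H=\frac{4\pi}{\Psi_H^2}\ ,\qquad R^2=\frac{\mathcal R^2}{\Psi_H^2}\ ,\qquad J_H=\frac{\mathcal J}{\Psi_H^2}\ .
\end{equation}
The horizon is extremal for $y_H=0$ and non-extremal for $y_H>0$.

Finally, let $\eta\to0$. For each $\eta$, choose $\epsilon$ so small that the energy conditions hold and that $\Psi_H-1$, $c\,y_H$ and $|\tau|y_H$ are less than $\eta$. By~\eqref{komar}, \eqref{adm} and~\eqref{target},
\begin{equation}
M\to\frac1{\sqrt2}\ ,\quad J\to\frac12\ ,\quad Q\to0\ ,\quad\Omega_H\to\frac1{\sqrt2}\ ,\quad R^2\to2v^2\ ,\quad J_H\to\frac{q_*}2\ ,\quad M_H\to\frac{q_*}{\sqrt2}\ .
\end{equation}
These limits give~\eqref{limits}, and the main result is proved.

\subsubsection{Analysis of the velocity ranges}
As an example, $q_*=1/2$ and $v^2=8/7$ give $\Pi=32/49$ and $\sigma-\Pi=15/196$ in~\eqref{sheet}. Both are positive, so there are BHs obeying all the energy conditions with $j_H\approx2$ and $v_H\approx1.069$. The upper end of the range in iii) grows with $j_H$, from $1$ at $j_H=1$ to $\sqrt{6/5}\approx1.095$ as $j_H\to\infty$. Taking $q_*$ close to $1$ shows that $v_H>1$ occurs even when $M$, $J$, $M_H$, $J_H$, $A_H$, $\Omega_H$ and $R$ are all arbitrarily close to their extremal Kerr values.

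The range in ii) is optimal in the following sense. Reiris and Gabach Clement~\cite[Theorem 1]{RG} proved an upper bound on $R$ for every stable axisymmetric horizon with $J_H\neq0$. Multiplied by $\Omega_H^2$, it reads
\begin{equation}
v_H^2\leqslant\frac{\Omega_H^2A_H}{2\pi}\left[1+\sqrt{1-\left(\frac{8\pi J_H}{A_H}\right)^2}\,\right]\ .
\label{rg}
\end{equation}
Extremal Kerr has $\Omega_H^2A_H=2\pi$ and $A_H=8\pi J$. Along any sequence which approaches these two relations, as ours does, and which has $J_H/J\to q_*$, the right hand side of~\eqref{rg} tends to $1+\sqrt{1-q_*^2}$. This is the upper end of the range in ii).

\section{Remarks}
\label{sec_remarks}
In the charged solutions studied in~\cite{DHR16}, the horizon Kerr bound fails while the velocity bound survives. We have shown that both can fail in the same BH, with a smooth horizon and with all the standard energy conditions satisfied. In particular, no argument whose only assumptions on the matter are these conditions can establish $v_H\leqslant1$. There is no conflict with causality: the horizon generators are null, and $v_H$ combines a length measured on the horizon with a time measured at infinity.

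A large $j_H$ has been attributed to the inertia of the environment that the horizon must drag, which also slows the horizon down~\cite{HR15,DHR16}. Our examples escape this effect because nearly all of the matter lies deep in the throat. There it can hold a finite fraction of the angular momentum at an arbitrarily small cost in $\Omega_H$. Its azimuthal pressure then widens the equator. This is explicit in~\eqref{sheet}, where $\Pi=4v^2(v^2-1)$ at the end of the path.

The matter in our spacetimes is specified by its energy-momentum tensor, which is smooth, anisotropic, and conserved by the Bianchi identity. We have not derived it from a field Lagrangian, nor studied its dynamical stability. The velocity bound may therefore still hold in particular theories, such as those of~\cite{DHR18,DHR19,DHR20}, but a proof would have to use their field equations. Nor do we claim that $\sqrt{6/5}$ is the largest velocity compatible with the DEC. By~\eqref{rg}, a universal bound on $\Omega_H^2A_H$ would give a finite speed limit for stable horizons. Whether the DEC provides such a bound is left open.

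\end{document}
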